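\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\id}{id}
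\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A conservation law for the geometric Burge correspondence]{A conservation law for the geometric Burge correspondence and its relation to geometric RSK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bisi, O'Connell, and Zygouras that relates the geometric Burge correspondence to the geometric Robinson-Schensted-Knuth correspondence and the geometric Sch\"utzenberger involution.
The original proof rests on a commutation relation, established by an induction that ends with a computer verification.
We observe that a step of the Burge correspondence conserves the quantity $a+bc/d$ on every $2\times 2$ square along a diagonal.
It follows that the two sides of the commutation relation solve the same first order recurrence.
The theorem is then obtained by sorting the columns of the input matrix.
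We also include the deduction of the Whittaker law of the polymer replica partition function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Background}

A matrix of non-negative integers can be turned into a pair of Young tableaux by row insertion or by column insertion.
The first procedure is the Robinson-Schensted-Knuth (RSK) correspondence and the second is the Burge correspondence.
The Burge image of a reflected matrix differs from the RSK image of the original matrix by the Sch\"utzenberger involution on one of the two tableaux -- see~\cite[Appendix~A]{Ful97}.
Behind this fact is Schensted's lemma~\cite{Sch61} that row and column insertion commute.

All three bijections are given by formulas in the $(\max,+)$ semiring.
Reading these formulas in the $(+,\times)$ semiring produces birational maps of positive arrays, called \emph{geometric}.
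Kirillov~\cite{Kir01} and Noumi and Yamada~\cite{NY04} developed the geometric RSK correspondence $\sfK$ and the geometric Sch\"utzenberger involution $\sfS$.
O'Connell, Sepp\"al\"ainen, and Zygouras~\cite{OSZ14} decomposed $\sfK$ into local moves and used it to study the log-gamma polymer in a symmetric environment.
A geometric form of column insertion appears in the work of Matveev and Petrov~\cite{MP17}.

Bisi, O'Connell, and Zygouras~\cite{BOZ21} constructed the geometric Burge correspondence $\sfB$ and proved that
\begin{equation}
\label{eq:intro}
\sfB\sfC=\sfS\sfK \, , \qquad\qquad \sfB\sfR=\sfT\sfS\sfT\sfK \, ,
\end{equation}
where $\sfC$ reverses the order of the columns, $\sfR$ reverses the order of the rows, and $\sfT$ transposes.
This theorem identifies an entry of the Burge image of a symmetric matrix with the partition function of a \emph{polymer replica}, and so led them to the law of the latter in a log-gamma environment.

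Their proof, which is the only one we know of, reduces~\eqref{eq:intro} to a commutation relation between maps acting on two adjacent diagonals~\cite[Proposition~3.3]{BOZ21}.
Nearly all the difficulty lies in that relation.
It is proved by induction on the number of modified entries, with the help of auxiliary local maps obeying different boundary rules.
There are four base cases to be computed separately.
The inductive step comes down to the assertion that a product of twenty-one local maps is the identity, which is verified in Mathematica.

\subsection{Contributions of this work}

We prove~\eqref{eq:intro}, for all matrix sizes, directly from the definitions and with every computation written out.
The starting point is Lemma~\ref{lem:conservation}: when the Burge correspondence updates a diagonal, each square
$\left(\begin{smallmatrix} a&b\\ c&d\end{smallmatrix}\right)$
with $a$ and $d$ on that diagonal keeps its value of $a+bc/d$.
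From this we get an explicit recurrence, equation~\eqref{eq:recurrence}, that is solved by both sides of the commutation relation.
This replaces the induction, the base cases, the auxiliary maps, and the machine computation.
The passage from the commutation relation to~\eqref{eq:intro} is presented as a bubble sort of the columns.

The statements proved here, and the plan of going through the commutation relation, are due to~\cite{BOZ21}.
The two formulas~\eqref{eq:linear} from which we derive the conservation law also occur there, in the proof of a different result~\cite[Proposition~4.3]{BOZ21}.
Our contribution is the recurrence~\eqref{eq:recurrence} and the proof it gives.

Several other ideas have precedents, although we use no result from the following works in proving~\eqref{eq:intro}.
Mixing the two kinds of insertion is the idea of Haiman's left-right insertion~\cite{Hai89}, and our exchange rule~\eqref{eq:exchange} is a geometric form of Schensted's lemma.
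The conservation law has the form of the discrete Toda equations used in~\cite{NY04}.
We were guided by the analogy with the fact that products of Bender-Knuth involutions conjugate neighboring crystal operators into each other -- see~\cite{KB96}, and~\cite{Fri19} for a geometric version.
Like us, Schreier-Aigner and Valencia-Porras~\cite{SV26} allow an infinite entry, in their case to compare the combinatorial insertion rules with involutions on tableaux.

\vskip 2mm
\noindent
{\bfseries Organization of the article.}
Section~\ref{sec:correspondences} contains the definitions, the main theorem, and its reduction to the commutation relation.
That relation is proved in Section~\ref{sec:proof}, which completes the proof of the theorem.
Section~\ref{sec:polymer} derives the application to polymer replicas.

\section{The three geometric correspondences}
\label{sec:correspondences}

We use the definitions of~\cite[Section~3]{BOZ21}.
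Let $\bm{w}=(w_{i,j})_{(i,j)\in\lambda}$ be an array of positive numbers indexed by a Young diagram $\lambda$, in matrix coordinates.
Entries in row $0$ or column $0$ are taken to be zero, except for $w_{0,1}=w_{1,0}=1/2$.
Put
\[
I_{i,j}:=w_{i-1,j}+w_{i,j-1} \, , \qquad\qquad
O_{i,j}:=\frac{1}{w_{i+1,j}}+\frac{1}{w_{i,j+1}} \, .
\]
The \textbf{local maps} $\sfa_{i,j}$, $\sfb_{i,j}$, $\sfc_{i,j}$ change the single entry $x=w_{i,j}$, while $\sfd^{k,l}_{i,j}$ changes both $x$ and $y=w_{k,l}$:
\begin{gather*}
\sfa_{i,j}\colon x\mapsto \frac{I_{i,j}}{x\,O_{i,j}} \, , \qquad\quad
\sfb_{i,j}\colon x\mapsto \frac{I_{i,j}\,w_{i,j+1}}{x} \, , \qquad\quad
\sfc_{i,j}\colon x\mapsto x\,I_{i,j} \, , \\
\sfd^{k,l}_{i,j}\colon (x,y)\mapsto
\left( \Big(\frac1x+\frac{1}{y\,I_{i,j}}\Big)^{-1} , \ \frac{y\,I_{i,j}+x}{x^2\,O_{i,j}} \right) .
\end{gather*}
Products of maps act from right to left.
With $h:=\min(k,l)$, the \textbf{diagonal maps} are
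\begin{align*}
\rho_{k,l}&:=\sfa_{k-h+1,l-h+1}\cdots\sfa_{k-1,l-1}\,\sfc_{k,l} \, , \\
\sigma_{k,l}&:=\sfa_{k-h+1,l-h+1}\cdots\sfa_{k-1,l-1}\,\sfb_{k,l} \, , \\
\tau_{k,l}&:=\sfc_{k,l}\,\sfd^{k,l}_{k-1,l-1}\cdots\sfd^{k,l}_{k-h+1,l-h+1} \, .
\end{align*}
We say that the box $(i,j)$ lies on diagonal $j-i$.
Three facts are visible from the formulas.
\begin{enumerate}
\item[(F1)] A diagonal map with index $(k,l)$ changes only diagonal $l-k$, and reads only that diagonal and the two adjacent ones. So two such maps commute if their diagonals differ by at least $2$.
\item[(F2)] The maps $\rho_{k,l}$ and $\tau_{k,l}$ involve only boxes $(i,j)$ with $i\le k$ and $j\le l$.
\item[(F3)] The factors of $\sigma_{k,l}$ are commuting involutions, so $\sigma_{k,l}^2=\id$.
\end{enumerate}

Call an ordering of the boxes \emph{admissible} if each box comes after its upper and left neighbors.
Suppose that one of $\rho_{k,l}$ and $\tau_{k,l}$ is chosen for each box $(k,l)$, and that the chosen maps are applied in an admissible order.
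The result does not depend on that order.
Indeed, if two admissible orders disagree on a pair of boxes, then one box is strictly north-east of the other, and their maps commute by (F1).
Choosing $\rho$ everywhere gives the \textbf{geometric RSK correspondence} $\sfK$.
Choosing $\tau$ everywhere gives the \textbf{geometric Burge correspondence} $\sfB$.
On $m\times n$ matrices, the \textbf{geometric Sch\"utzenberger involution} is
\begin{equation}
\label{eq:S}
\sfS:=(\sigma_{m,1})(\sigma_{m,2}\sigma_{m,1})\cdots(\sigma_{m,n-1}\cdots\sigma_{m,1}) \, .
\end{equation}
Thus $\sfS$ changes only the part of a matrix below the diagonal through $(m,n)$, and $\sfT\sfS\sfT$ changes only the part above it.

\begin{theorem}[{\cite[Theorem~3.2]{BOZ21}}]
\label{thm:main}
For all $m,n\geq1$, the following identities hold on $\R_{>0}^{m\times n}$:
\[
\sfB\sfC=\sfS\sfK \, , \qquad\qquad \sfB\sfR=\sfT\sfS\sfT\sfK \, .
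\]
\end{theorem}

The proof uses the next proposition, which we establish in Section~\ref{sec:proof}.
For $p\geq 2$ it is a rearrangement of~\cite[Proposition~3.3]{BOZ21}.
Let $\sfe_{p,q}$ exchange the entries at $(p,q)$ and $(p,q+1)$, and set $\sigma_{0,q}:=\id$.

\begin{proposition}
\label{prop:commutation}
If $p,q\geq1$ and $(p,q+1)\in\lambda$, then
\begin{equation}
\label{eq:commutation}
\rho_{p,q+1}\,\tau_{p,q}\,\sigma_{p-1,q}
=\sigma_{p,q}\,\tau_{p,q+1}\,\rho_{p,q}\,\sfe_{p,q} \, .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a list of $n$ column vectors in $\R_{>0}^m$, some of them marked with a bar.
Form the matrix with these columns and apply, in an admissible order, $\tau$ at the boxes of barred columns and $\rho$ at all other boxes.
We denote the output by enclosing the list in square brackets.
If $\bm{w}$ has columns $w_1,\dots,w_n$, then
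\[
\sfK(\bm{w})=[w_1,\dots,w_n] \, , \qquad\qquad
\sfB\sfC(\bm{w})=[\overline{w}_n,\dots,\overline{w}_1] \, .
\]
A bar in the first position has no effect, because $\rho_{p,1}=\sfc_{p,1}=\tau_{p,1}$.
We claim that
\begin{equation}
\label{eq:exchange}
\sigma_{m,q}\,[\dots,\overline{x},y,\dots]=[\dots,y,\overline{x},\dots] \, ,
\end{equation}
where the displayed columns occupy positions $q$ and $q+1$, and the others are unchanged.

By (F3), relation~\eqref{eq:commutation} reads
$\rho_{p,q+1}\tau_{p,q}=\sigma_{p,q}(\tau_{p,q+1}\rho_{p,q}\sfe_{p,q})\sigma_{p-1,q}$.
The product over $p$ telescopes and gives
\[
\sigma_{m,q}\,(\rho_{m,q+1}\tau_{m,q})\cdots(\rho_{1,q+1}\tau_{1,q})
=(\tau_{m,q+1}\rho_{m,q}\sfe_{m,q})\cdots(\tau_{1,q+1}\rho_{1,q}\sfe_{1,q}) \, .
\]
Multiply on the right by the maps of columns $1,\dots,q-1$, and on the left by the maps of columns $q+2,\dots,n$.
The latter commute with $\sigma_{m,q}$ by (F1).
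Each $\sfe_{p,q}$ commutes with everything to its right by (F2), and together the $\sfe_{p,q}$ exchange columns $q$ and $q+1$ of the input.
This proves~\eqref{eq:exchange}.

Now apply the brackets of~\eqref{eq:S} to $\sfK(\bm{w})$, one at a time.
Before each of them, put a bar on the first column.
By~\eqref{eq:exchange}, the bracket carries that column past all the unbarred ones:
\[
[w_1,\dots,w_n]
\mapsto[w_2,\dots,w_n,\overline{w}_1]
\mapsto[w_3,\dots,w_n,\overline{w}_2,\overline{w}_1]
\mapsto\cdots
\mapsto[w_n,\overline{w}_{n-1},\dots,\overline{w}_1] \, .
\]
The last array is $\sfB\sfC(\bm{w})$, so $\sfS\sfK=\sfB\sfC$.

Finally, $\sfT\rho_{k,l}\sfT=\rho_{l,k}$ and $\sfT\tau_{k,l}\sfT=\tau_{l,k}$, so $\sfK$ and $\sfB$ commute with $\sfT$.
As $\sfT\sfC\sfT=\sfR$, the second identity is the first one, for $n\times m$ matrices, conjugated by $\sfT$.
\end{proof}

\section{Proof of Proposition~\ref{prop:commutation}}
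\label{sec:proof}

We first describe a single map $\tau_{k,l}$.
Number the boxes that it changes $1,\dots,h$ from north-west to south-east, so that box $h$ is $(k,l)$.
Call their old entries $x_1,\dots,x_{h-1},y$ and their new entries $x'_1,\dots,x'_h$.
Set $x_h:=\infty$, with $1/\infty=0$.
Write $I_r$ and $O_r$ for the values of $I$ and $O$ at box $r$.
For $r<h$, let $g_r$ be the product of the other two entries of the $2\times2$ square containing boxes $r$ and $r+1$.
The numbers $I_r,O_r,g_r$ are not affected by $\tau_{k,l}$, and $I_{r+1}=g_rO_r$.

\begin{lemma}[Conservation law]
\label{lem:conservation}
We have
\[
\frac{I_1}{x'_1}=\frac{I_1}{x_1}+\frac1y \, , \qquad\qquad
x'_r+\frac{g_r}{x'_{r+1}}=x_r+\frac{g_r}{x_{r+1}} \quad (1\le r<h) \, .
\]
\end{lemma}

\begin{proof}
Let $y_r$ be the entry at $(k,l)$ just before the $r$-th local map of $\tau_{k,l}$ is applied, so that $y_1=y$.
The definitions of $\sfd$ and $\sfc$ give
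\begin{equation}
\label{eq:linear}
I_r\Big(\frac1{x'_r}-\frac1{x_r}\Big)=\frac1{y_r} \quad (r\le h) \, , \qquad\qquad
O_r\,(x_r-x'_r)=\frac1{y_{r+1}} \quad (r<h) \, ;
\end{equation}
for the second formula, note that $x_r-x'_r=x_r^2/(y_rI_r+x_r)$.
The first claim is the first formula with $r=1$.
For the second claim, equate the two expressions for $1/y_{r+1}$ and divide by $O_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:commutation}]
Both sides of~\eqref{eq:commutation} change only those boxes of the rectangle $[1,p]\times[1,q+1]$ that lie on diagonals $q-p$ and $q-p+1$.
These boxes form a staircase.
Number them $1,\dots,N$ along it, so that box $N-1$ is $(p,q)$ and box $N$ is $(p,q+1)$.
Call their input entries $z_1,\dots,z_{N-2},y,v$.
For $1<j<N$, boxes $j-1,j,j+1$ are three boxes of a $2\times2$ square; let $f_j$ be the entry in the fourth, which never changes.
For $(p,q)=(3,3)$ and $(p,q)=(3,2)$ the inputs are
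\[
\begin{pmatrix}
z_1&z_2&f_3&*\\
f_2&z_3&z_4&f_5\\
*&f_4&y&v
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
z_1&f_2&*\\
z_2&z_3&f_4\\
f_3&y&v
\end{pmatrix} .
\]
Let $\kappa>0$ be the value of $I$ at box $1$, which never changes either, and set
\[
z_0=z'_0:=\kappa \, , \qquad f_0=f_1:=0 \, , \qquad z_{N-1}=z_N=f_N:=\infty \, .
\]
The choice $f_1=0$ agrees with the boundary convention, since box $2$ is in the first row or column and is not $(1,1)$.
Define
\[
Q_j:=(z_j+f_j)\Big(\frac1{z_{j+1}}+\frac1{f_{j+1}}\Big) \quad (1\le j\le N-2) \, , \qquad\qquad Q_{N-1}:=\frac1v \, .
\]
We will show that the output entries $z'_1,\dots,z'_N$ of \emph{either} side of~\eqref{eq:commutation} satisfy
\begin{equation}
\label{eq:recurrence}
\frac{\kappa}{z'_1}=\frac{\kappa}{z_1}+\frac1y \, , \qquad\quad
Q'_j:=(z'_j+f_j)\Big(\frac1{z'_{j+1}}+\frac1{f_{j+1}}\Big)=Q_j \quad (1\le j\le N-1) \, .
\end{equation}
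These equations determine $z'_1,z'_2,\dots,z'_N$ in turn, so the proposition will follow.

Let $J$ be the set of positive integers among $N-2,N-4,\dots$ for the left-hand side, and among $N-1,N-3,\dots$ for the right-hand side.
Each side acts in three stages.

The first stage is $\sigma_{p-1,q}$ on the left and $\rho_{p,q}\sfe_{p,q}$ on the right.
It writes in each box $j\in J$ a number $s_j$ such that
\begin{equation}
\label{eq:toggle}
\frac{z_{j-1}+f_{j-1}}{z_j}=s_j\Big(\frac1{z_{j+1}}+\frac1{f_{j+1}}\Big) \, .
\end{equation}
For $j<N-2$ this is the definition of $\sfa$, and for $j=N-2$ it is the definition of $\sfb$.
For $j=N-1$ both members vanish, and the map $\sfc$ gives $s_{N-1}=v(z_{N-2}+f_{N-2})$.

The second stage is $\tau_{p,q}$ on the left and $\tau_{p,q+1}$ on the right.
It acts on the other diagonal of the staircase, whose last box holds $y$ in both cases, and writes the final entries there.
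By Lemma~\ref{lem:conservation},
\begin{equation}
\label{eq:conserved}
z'_{j-1}+\frac{s_jf_j}{z'_{j+1}}=z_{j-1}+\frac{s_jf_j}{z_{j+1}} \qquad (j\in J) \, ,
\end{equation}
where the case $j=1$ just says $\kappa=\kappa$.

The third stage is $\rho_{p,q+1}$ on the left and $\sigma_{p,q}$ on the right.
For $j\in J$ it turns $s_j$ into $z'_j$ by the map $\sfa$, or by $\sfb$ if $j=N-1$.
This means that~\eqref{eq:toggle} also holds with $z'$ in place of $z$, \emph{with the same $s_j$}.
On the left, this stage also sets $z'_N=v(z'_{N-1}+f_{N-1})$, which is the equation $Q'_{N-1}=Q_{N-1}$.

Multiplying~\eqref{eq:toggle} by $z_j+f_j$, we obtain for $j\in J$
\begin{equation}
\label{eq:key}
f_jQ_{j-1}=s_jQ_j
=\Big(z_{j-1}+\frac{s_jf_j}{z_{j+1}}\Big)+f_{j-1}+\frac{s_jf_j}{f_{j+1}} \, ,
\end{equation}
where the first member is omitted if $j=1$.
(For $j=N-1$, where $z_j=\infty$, one sees directly that each member equals $z_{N-2}+f_{N-2}$.)
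The same multiplication gives~\eqref{eq:key} for $z'$ and $Q'$, for all $j\in J$.
By~\eqref{eq:conserved}, the last member is the same for $z$ and for $z'$.
Hence $Q'_j=Q_j$ and, if $j>1$, also $Q'_{j-1}=Q_{j-1}$, for all $j\in J$.
This accounts for all the remaining equations $Q'_j=Q_j$.

It remains to check the first equation of~\eqref{eq:recurrence}.
If $1\notin J$, it is the first claim of Lemma~\ref{lem:conservation}.
If $1\in J$, that claim reads $s_1/z'_2-s_1/z_2=1/y$.
Its left-hand side equals $\kappa/z'_1-\kappa/z_1$, by~\eqref{eq:toggle} with $j=1$ for $z'$ and for $z$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Application to polymer replicas}
\label{sec:polymer}

For completeness, we derive the probabilistic results of~\cite{BOZ21}, following the method used there and in~\cite{OSZ14}.
For $\bm{w}\in\R_{>0}^{m\times n}$ and $k\le\min(m,n)$, consider the $k$-tuples of disjoint lattice paths, with south and east steps, from $(1,1),\dots,(1,k)$ to $(m,n-k+1),\dots,(m,n)$.
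Let $Z^{(k)}(\bm{w})$ be the sum, over such tuples, of the product of the visited entries.
The one external result used in this section is the path formula for geometric RSK~\cite{NY04,OSZ14}:
\begin{equation}
\label{eq:paths}
\prod_{r=0}^{k-1}\sfK(\bm{w})_{m-r,n-r}=Z^{(k)}(\bm{w}) \, .
\end{equation}

\begin{proposition}[{\cite[Sections~4 and~5]{BOZ21}}]
\label{prop:properties}
Let $\bm{w}\in\R_{>0}^{m\times n}$ and $\bm{t}=\sfB(\bm{w})$. Then
\begin{gather}
\label{eq:dualPaths}
\prod_{r=0}^{k-1}t_{m-r,n-r}=Z^{(k)}(\sfC\bm{w}) \qquad (1\le k\le\min(m,n)) \, , \\
\label{eq:energy}
\frac1{t_{1,1}}=\sum_i\frac1{w_{i,i}} \, , \qquad\qquad
\sum_{i,j}\frac{t_{i-1,j}+t_{i,j-1}}{t_{i,j}}=\sum_{i,j}\frac1{w_{i,j}} \, .
\end{gather}
Moreover, $\sfB$ restricts to a bijection of the symmetric matrices in $\R_{>0}^{n\times n}$ that preserves the measure $\prod_{i\le j}\diff w_{i,j}/w_{i,j}$.
\end{proposition}

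\begin{proof}
By Theorem~\ref{thm:main}, $\bm{t}=\sfS\sfK(\sfC\bm{w})$.
Since $\sfS$ fixes diagonal $n-m$, formula~\eqref{eq:dualPaths} follows from~\eqref{eq:paths}.

The entry at $(1,1)$ is changed only by the maps $\tau_{i,i}$ with $i>1$.
For these $I_1=1$, so by Lemma~\ref{lem:conservation} each adds $1/w_{i,i}$ to its reciprocal.
Next, consider the sum of $I_{i,j}$ divided by the current entry at $(i,j)$, over the boxes processed so far.
By~\eqref{eq:linear}, processing $(k,l)$ increases it by
\[
\sum_{r\le h}I_r\Big(\frac1{x'_r}-\frac1{x_r}\Big)-\sum_{r<h}O_r(x_r-x'_r)=\frac1{y_1}=\frac1{w_{k,l}} \, .
\]
This proves~\eqref{eq:energy}.

Multiplying one coordinate by a smooth positive function of the others is a bijection that preserves Lebesgue measure in logarithmic coordinates.
The map $\sfc$ has this form, and $\sfd$ is a product of three such maps, $(x,y)\mapsto(x,\xi)\mapsto(x',\xi)\mapsto(x',y')$, where
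\[
\xi=\frac{yI}{x} \, , \qquad\quad x'=\frac{x\,\xi}{1+\xi} \, , \qquad\quad y'=\frac{\xi}{x'O} \, .
\]
Order the boxes by increasing $k+l$, with $(l,k)$ next to $(k,l)$.
Then $\sfB$ is a product of maps $\tau_{k,k}$ and $\tau_{l,k}\tau_{k,l}$ with $k<l$, each of which preserves symmetry by (F1).
On the coordinates $(w_{i,j})_{i\le j}$ of a symmetric matrix, $\tau_{l,k}\tau_{k,l}$ acts as $\tau_{k,l}$, while $\tau_{k,k}$ acts by its usual formulas with $I_{i,i}=2w_{i-1,i}$ and $O_{i,i}=2/w_{i,i+1}$.
In both cases it is a product of maps of the above form.
\end{proof}

For a positive triangular array $\bm{z}=(z_{i,j})_{1\le j\le i\le n}$, put
\[
\mathcal{E}(\bm{z}):=\sum_{1\le j\le i<n}\Big(\frac{z_{i+1,j+1}}{z_{i,j}}+\frac{z_{i,j}}{z_{i+1,j}}\Big) \, , \qquad\quad
\type(\bm{z})_i:=\frac{\prod_{j\le i}z_{i,j}}{\prod_{j<i}z_{i-1,j}} \, .
\]
The $\GL_n(\R)$-\textbf{Whittaker function} is the following integral over arrays with bottom row $\bm{x}$:
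\[
\Psi^n_{\bm{\alpha}}(\bm{x}):=\int\prod_{i=1}^n\type(\bm{z})_i^{\alpha_i}\;\e^{-\mathcal{E}(\bm{z})}\prod_{1\le j\le i<n}\frac{\diff z_{i,j}}{z_{i,j}} \, .
\]
Fix $\alpha_1,\dots,\alpha_n,\beta>0$.
Let $\bm{W}$ be the random symmetric matrix whose entries on and above the diagonal are independent inverse gamma variables with joint law
\begin{equation}
\label{eq:environment}
\frac1{c_{\bm{\alpha},\beta}}\prod_{i,j=1}^nw_{i,j}^{-\alpha_i}\,
\exp\Big(-\sum_i\frac{\beta}{w_{i,i}}-\sum_{i<j}\frac1{w_{i,j}}\Big)\prod_{i\le j}\frac{\diff w_{i,j}}{w_{i,j}} \, ,
\end{equation}
where $c_{\bm{\alpha},\beta}:=\prod_i\beta^{-\alpha_i}\Gamma(\alpha_i)\prod_{i<j}\Gamma(\alpha_i+\alpha_j)$.
Put $W'_{i,j}:=W_{i,n-j+1}$ for $i+j\le n$, and $W'_{i,n-i+1}:=W_{i,i}^{1/2}$.
Let $Z'_{a,b}$ be the sum, over south-east paths from $(1,1)$ to $(a,b)$, of the product of the visited weights $W'$.
The \textbf{replica partition function} is $Z^{\mathsf{repl}}_n:=\sum_{a+b=n+1}(Z'_{a,b})^2$.

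\begin{theorem}[{\cite[Theorems~6.1 and~6.3]{BOZ21}}]
\label{thm:Whittaker}
Let $\bm{T}:=\sfB(\bm{W})$. The vector $(T_{n,n},\dots,T_{1,1})$ has law
\[
\frac1{c_{\bm{\alpha},\beta}}\,\e^{-\beta/x_n}\,\Psi^n_{-\bm{\alpha}}(\bm{x})\prod_{i=1}^n\frac{\diff x_i}{x_i}
\]
on $\R_{>0}^n$, and $Z^{\mathsf{repl}}_n=T_{n,n}$. In particular, for $r\geq0$,
\[
\E\big[\e^{-rZ^{\mathsf{repl}}_n}\big]
=\frac1{c_{\bm{\alpha},\beta}}\int_{\R_{>0}^n}\e^{-rx_1-\beta/x_n}\,\Psi^n_{-\bm{\alpha}}(\bm{x})\prod_{i=1}^n\frac{\diff x_i}{x_i} \, .
\]
\end{theorem}

\begin{proof}
Let $\bm{w}$ be symmetric, $\bm{t}=\sfB(\bm{w})$, and $z_{i,j}:=t_{i-j+1,n-j+1}$ for $j\le i$.
Row $i$ of $\bm{z}$ is diagonal $n-i$ of $\bm{t}$, which is final once the first $i$ rows of $\bm{w}$ have been processed.
Apply~\eqref{eq:dualPaths} to those rows, with $k=i$.
There is a single tuple of paths and it covers the $i\times n$ rectangle, so $\type(\bm{z})_i=\prod_jw_{i,j}$.
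As $\bm{t}$ is symmetric, the second identity in~\eqref{eq:energy} reads
\[
\frac1{t_{1,1}}+2\,\mathcal{E}(\bm{z})=\sum_i\frac1{w_{i,i}}+2\sum_{i<j}\frac1{w_{i,j}} \, .
\]
Together with the first, it gives $\sum_i1/w_{i,i}=1/z_{n,n}$ and $\sum_{i<j}1/w_{i,j}=\mathcal{E}(\bm{z})$.
By the last part of Proposition~\ref{prop:properties}, the image of~\eqref{eq:environment} under $\bm{w}\mapsto\bm{z}$ is therefore
\[
\frac1{c_{\bm{\alpha},\beta}}\prod_{i=1}^n\type(\bm{z})_i^{-\alpha_i}\;\e^{-\beta/z_{n,n}-\mathcal{E}(\bm{z})}\prod_{j\le i}\frac{\diff z_{i,j}}{z_{i,j}} \, .
\]
Integrating out all rows but the last yields the stated law.

The matrix $\sfC\bm{W}$ is symmetric about its antidiagonal.
Folding a path from $(1,1)$ to $(n,n)$ along the antidiagonal turns it, bijectively, into an ordered pair of paths from $(1,1)$ to a common point of that line.
The weight of the path in $\sfC\bm{W}$ is the product of the two $W'$-weights.
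Hence $Z^{\mathsf{repl}}_n=Z^{(1)}(\sfC\bm{W})$, which is $T_{n,n}$ by~\eqref{eq:dualPaths}.
\end{proof}

\begin{remark}
The arXiv version of~\cite[Theorem~6.1]{BOZ21} lists the diagonal of $\bm{T}$ in the opposite order.
The order above is the one dictated by~\eqref{eq:dualPaths} and~\eqref{eq:energy}; the Laplace transform formula is the same as theirs.
\end{remark}

\end{document}
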